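# Sharp thermal bounds on the nonlinearity of quantum q- and f-oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high temperature law $C\propto 1/\ln T$ has been proposed as a test of the q-nonlinearity. For the quantum q-oscillator the product $C\ln T$ oscillates, and we prove that no quantum system with the same mean density of levels oscillates less. Among these systems the amplitude is minimal if and only if $E_{n+1}/E_n\to q$. For an arbitrary spectrum, with $C\ln T$ bounded above and away from zero, the amplitude gives a sharp upper bound on the ratio of consecutive levels.

## 1. Introduction

The q-oscillator of Biedenharn [1] and Macfarlane [2] was interpreted by Man'ko, Marmo, Solimeno and Zaccaria [3] as an oscillator whose frequency grows with its energy. As a signature of this nonlinearity they obtained the high temperature law $C\propto1/\ln T$ for the specific heat. Oscillators with an arbitrary dependence of frequency on energy, the f-oscillators, were developed in [4]. Their thermodynamics was studied perturbatively in [5], where it is also stated that the quantum q-oscillator becomes thermodynamically classical at high temperature.

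On the other hand, sums over geometric sequences are known to contain log-periodic terms [6,7]. These were computed exactly for heat traces with q-number spectra in [8] (see also [9]), and they occur in the specific heat of self-similar spectra [10]. All these calculations start from a given spectrum. A test of the nonlinearity needs the opposite implication. Tauberian theory [11] provides one when the thermal quantity has a regular asymptotic form, but the specific heat of the quantum q-oscillator has none.

Our purpose is to prove this implication in sharp form. Let $q=e^h$, $h>0$, and let $m_h$ and $M_h$ be the minimum and the maximum of the positive function

$$P_h(u)=\sum_{k\in\mathbb Z}\Gamma\Big(2+\frac{2\pi ik}{h}\Big)e^{2\pi iku/h}. \tag{1.1}$$

The ratio $R(h)=M_h/m_h$ increases strictly from $1$ to $\infty$. For the q-oscillator, $C\ln T$ approaches a translate of $P_h(\ln T)$.

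Consider now any Hamiltonian with levels $0=E_0\le E_1\le\dots$ and finite partition function. Let $c_-$ and $c_+$ be the lower and upper limits of $C\ln T$ for $T\to\infty$. Assuming only $c_+<\infty$, we prove the following.

**(I)** *If $c_->0$, then $\limsup\,\ln(E_{n+1}/E_n)\le R^{-1}(c_+/c_-)$. Every q-oscillator gives equality.*

**(II)** *If $E_n^{1/n}\to q$, then $c_-\le m_h$ and $c_+\ge M_h$. Moreover, the average over $\ln T$ of any convex function of $C\ln T$ is asymptotically at least that of the q-oscillator.*

**(III)** *If $E_n^{1/n}\to q$, then $c_+=R(h)\,c_-$ if and only if $E_{n+1}/E_n\to q$.*

Thus the law of [3] gives the right order of magnitude, but no quantum spectrum with $E_n^{1/n}\to q$ obeys it as an asymptotic equality. The least possible deviation from it characterizes the q-nonlinearity at high energy.

To our knowledge (I)–(III) are new. The summation in Section 3 and the rule of signs in Section 4 are standard. The periodic inequality (5.6), one step towards (II), belongs to the theory of optimal quadratures of Zhensykbaev, Nguyen Thi Thieu Hoa and Babenko [12–14], and we prove it by their method of counting zeros.

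As to notation, $h$ is the deformation parameter called $\hbar$ in [3]. The unperturbed frequency and the constants of Planck and Boltzmann are equal to 1. The average of a periodic function is written $\langle\,\cdot\,\rangle$.

## 2. Specific heat of the f-oscillator

The f-oscillator is defined in terms of the boson operators by

$$A=af(\hat n),\qquad H=A^\dagger A,\qquad E_n=nf^2(n). \tag{2.1}$$

We take $E_n$ nondecreasing and $Q=\sum_n e^{-\beta E_n}$ finite for all $\beta=1/T>0$. Any Hamiltonian with infinitely many levels and finite $Q$ is unitarily equivalent to one of these after subtraction of its ground energy. Degenerate levels are allowed.

Let us introduce $u=\ln T$, $x_n=\ln E_n$ (for $E_n>0$), and the kernels

$$g_k(v)=\exp(-kv-e^{-v}),\qquad k\ge1,\qquad g\equiv g_2 . \tag{2.2}$$

They are analytic and, with their derivatives, are $O(e^{-|v|})$ in a strip around the real axis. They satisfy

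$$g_{k+1}=g_k'+kg_k,\qquad \int g_k(v)e^{-i\xi v}dv=\Gamma(k+i\xi)\ne0 . \tag{2.3}$$

In terms of $Q_k(u)=\sum_n(\beta E_n)^ke^{-\beta E_n}=\sum_n g_k(u-x_n)$, the mean energy $U$ and the specific heat are

$$\frac UT=\frac{d\ln Q}{du}=\frac{Q_1}{Q},\qquad C=\frac{dU}{dT}=\frac{Q_2}{Q}-\Big(\frac{Q_1}{Q}\Big)^2 . \tag{2.4}$$

We write $c(u)=C\ln T$ and assume $c_+<\infty$. Integration of $C$ gives $U=O(T/\ln T)$, that is $Q_1/Q=O(1/u)$. With $w(u)=u/Q(u)$ we have therefore, for $u\ge1$ and some constant $K$,

$$c(u)=w(u)Q_2(u)+O(1/u),\qquad |(\ln w)'|\le K/u . \tag{2.5}$$

Consequently, for $x,u\ge1$ the ratio $w(u)/w(x)$ lies between $\rho^{-K}$ and $\rho^{K}$, where $\rho=\max(x/u,u/x)\le1+|x-u|$.

Define the positive measure

$$\mu=\sum_{x_n\ge1}w(x_n)\,\delta_{x_n}. \tag{2.6}$$

Its mass in $[u,u+1]$ is at most $2^Kw(u)Q_2(u)/\min_{[-1,0]}g$, which is bounded by (2.5). We call a measure with this property *translation bounded*.

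For $|x-u|\le u/2$ we have $w(u)/w(x)=1+O(|x-u|/u)$. The other atoms, and the finitely many $x_n<1$, contribute exponentially small amounts to $wQ_2$ and to the convolution $g*\mu$. Hence

$$c(u)=(g*\mu)(u)+O(1/u). \tag{2.7}$$

At high temperature $C\ln T$ is thus the smoothing, by a fixed kernel, of a positive measure carried by the logarithms of the levels.

We shall also need the mean value of $c$. If $N(E)$ is the number of states with energy at most $E$, then

$$Q(u)=\int g_1(u-x)N(e^x)\,dx . \tag{2.8}$$

So $N(E)\sim B(\ln E)^d$, with $B,d>0$, implies $Q\sim Bu^d$. The entropy $S=\ln Q+Q_1/Q$ is then $d\ln u+\ln B+o(1)$. Since $dS/du=C$, integration by parts gives in this case

$$\kappa(L)\equiv\frac1L\int_0^Lc\,du=S(L)-\frac1L\int_0^LS\,du\ \longrightarrow\ d\qquad(L\to\infty). \tag{2.9}$$

## 3. Classical and quantum q-oscillator

The classical q-oscillator of [3] has energy $E=\sinh(hI)/\sinh h$, where $I$ is the action, and sums over $n$ are replaced by integrals over $I$. For $x=\ln E$ we have $dI/dx=\tanh(hI)/h\to1/h$. It follows that $Q_1,Q_2\to1/h$ and $Q\sim u/h$, so that

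$$C_{\rm cl}\ln T\to1 . \tag{3.1}$$

In [3] the quantum sums are estimated by these integrals. For $\sum E_ne^{-\beta E_n}$, however, the bound on the error is of order $T$, like the integral itself. The quantum case therefore needs a separate computation.

By (2.3) and the Poisson formula, the function (1.1) is

$$P_h(u)=h\sum_{j\in\mathbb Z}g(u-jh). \tag{3.2}$$

It is positive, analytic and not constant, and $\langle P_h\rangle=1$.

The quantum levels $E_n=\sinh(nh)/\sinh h$ give $x_n=nh-s+O(q^{-n})$ with $s=\ln(2\sinh h)$. Then $Q_k=\sum_jg_k(u+s-jh)+O(ue^{-u})$, while $Q=u/h+O(1)$ by (2.8). Substituting in (2.4),

$$C=\frac{P_h(\ln T+s)}{\ln T}+O\Big(\frac1{\ln^2T}\Big). \tag{3.3}$$

For the Hamiltonian $(A^\dagger A+AA^\dagger)/2$ the same holds with $s=\ln(2-2q^{-1})$.

More generally, suppose only that $x_{n+1}-x_n\to h$. Let $n(u)$ be the last index with $x_n\le u$, and put $v=u-x_{n(u)}$. Dominated convergence gives $Q_k=\sum_jg_k(v-jh)+o(1)$, and $Q\sim u/h$. Therefore

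$$c(u)=P_h(v)+o(1),\qquad c_-=m_h,\qquad c_+=M_h . \tag{3.4}$$

The ratio $R(h)$ is continuous. It tends to infinity with $h$, because $m_h\le1$ and $M_h\ge h\max g$. From $|\Gamma(2+i\xi)|^2=(1+\xi^2)\pi\xi/\sinh\pi\xi$ we get

$$R(h)-1\sim16\pi^2h^{-3/2}e^{-\pi^2/h}\qquad(h\to0). \tag{3.5}$$

The oscillation is thus invisible at every order of an expansion in $h$.

## 4. Changes of sign

Let $\nu\neq0$ be a real measure of period $\ell$. We denote by $V(\nu)$ its number of sign changes per period. This is the least even number of consecutive arcs (single points allowed) into which the circle can be divided so that $\nu$ is alternately nonnegative and nonpositive on them. It is zero if $\nu$ has one sign. For an analytic function $G$ of period $\ell$, let $Z(G)$ be the number of its zeros per period, with multiplicities.

We shall use the variation diminishing property [15]

$$g*\nu\not\equiv0,\qquad Z(g*\nu)\le V(\nu). \tag{4.1}$$

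Since the multiplicities matter, we give a derivation. Put $G_k=g_k*\nu$. By (2.3) none of these functions vanishes identically.

Laguerre's rule [16] states that the Laplace transform of a nonzero compactly supported measure with $p$ sign changes has at most $p$ real zeros. Restrict $\nu$ to $r$ periods. Its convolution with $g_k$ is $\beta^k$ times a Laplace transform in the variable $E=e^x$, so it has at most $rV(\nu)+O(1)$ zeros.

Now fix a periodic set of points at which $G_k$ takes nonzero values of alternating signs. By the decay of $g_k$, the restriction preserves these signs in all but a bounded number of the $r$ periods. Letting $r\to\infty$, we see that $G_k$ changes sign at most $V(\nu)$ times per period.

Let $z_k$ be the number of distinct zeros of $G_k$ per period. By (2.3), $G_{k+1}=e^{-ku}(e^{ku}G_k)'$. Hence $G_{k+1}$ changes sign strictly between any two consecutive zeros of $G_k$, and so $z_k\le V(\nu)$ for every $k$. In addition, a zero of $G_2$ of multiplicity at least $k$ is a zero of both $G_k$ and $G_{k+1}$. Thus

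$$z_{k+1}\ge z_k+\#\{\text{zeros of }G_2\text{ of multiplicity}\ge k\},\qquad k\ge2 . \tag{4.2}$$

Summing, we obtain $z_k\ge Z(G_2)$ for large $k$, which proves (4.1). By reflection, (4.1) holds also for the kernel $\check g(v)=g(-v)$.

## 5. Specific heat and level spacing

### 5.1 Specific heat for a given gap

Consider first a positive measure $\sigma$ of period $\ell=nh$, $n\ge2$, which vanishes on an interval $(b,b+h)$. We claim that

$$\max\,g*\sigma\ \ge\ R(h)\,\min\,g*\sigma . \tag{5.1}$$

Otherwise there is $\lambda>0$ with $\lambda m_h<g*\sigma<\lambda M_h$ everywhere. Put

$$\nu=\sigma-\lambda h\sum_j\delta_{b+jh},\qquad (g*\nu)(u)=(g*\sigma)(u)-\lambda P_h(u-b).$$

The last function is negative at the maximum points of $P_h(u-b)$ and positive at its minimum points. Hence $Z(g*\nu)\ge2n$.

But $\nu$ can be negative only at the $n$ points $b+jh$ of a period, and it has no mass between $b$ and $b+h$. At most $n-1$ nonpositive arcs are therefore needed, and $V(\nu)\le2n-2$. This contradicts (4.1) and proves (5.1).

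We now remove the periodicity. Let $\mu$ be any positive translation bounded measure vanishing on $(b,b+h)$, and let $F=g*\mu$. Let $\chi$ be equal to 1 on $[b,b+h]$, to 0 outside $(b+h-\ell,\,b+\ell)$, and linear in between. Then $\sum_j\chi(x+j\ell)=1$ and $|\chi'|\le2/\ell$.

The sum $\sigma$ of the translates of $\chi\mu$ by multiples of $\ell$ is positive and periodic, and it still vanishes on $(b,b+h)$. Moreover

$$(g*\sigma)(u)=\sum_j\chi(u+j\ell)F(u+j\ell)+O(1/\ell). \tag{5.2}$$

Indeed, the error in the $j$-th term is $\int g(y-x)[\chi(x)-\chi(y)]\,d\mu(x)$ with $y=u+j\ell$. It is $O(1/\ell)$ for the at most five values of $j$ with $|y-b|\le2\ell$, and the remaining errors add up to $O(e^{-\ell})$.

The sum in (5.2) is a convex combination of values of $F$ on $[b-\ell,b+\ell]$. From (5.1) we get

$$\max_{|u-b|\le\ell}F\ \ge\ R(h)\min_{|u-b|\le\ell}F-O(1/\ell), \tag{5.3}$$

with a constant depending only on $h$ and on the translation bound of $\mu$.

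A first consequence is that $R$ is strictly increasing. Given $h'>h$, spread each atom of $h'\sum_j\delta_{jh'}$ uniformly over an interval of length $h'-h$. The resulting measure has gaps of length $h$, and $F$ is a moving average of $P_{h'}$. As $P_{h'}$ is constant on no interval, $\max F/\min F<R(h')$. Letting $\ell\to\infty$ in (5.3) gives $R(h)<R(h')$.

We apply (5.3) to the measure (2.6), with $b=x_n$ and $\ell$ the largest multiple of $h$ below $x_n/2$. By (2.7), *a single gap $E_{n+1}\ge e^hE_n$ forces*

$$\max\,C\ln T\ \ge\ R(h)\,\min\,C\ln T-O(1/\ln E_n), \tag{5.4}$$

*the extrema being taken over $E_n^{1/2}\le T\le E_n^{3/2}$.*

Let $h_*=\limsup(x_{n+1}-x_n)$. For every $0<h<h_*$ such gaps occur at arbitrarily high energy, so $c_+\ge R(h)c_-$. If $c_->0$, we conclude that $h_*$ is finite and, with $R(0)=1$,

$$R(h_*)\le c_+/c_- . \tag{5.5}$$

This is statement (I). Equality holds for the q-oscillator by (3.4).

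### 5.2 Specific heat for a given density of levels

We begin again with the periodic case. Let $\sigma$ be a positive measure of period $nh$ consisting of at most $n$ atoms per period, and let $\kappa=\langle g*\sigma\rangle$. We shall show that for every convex $\Phi:\mathbb R\to\mathbb R$

$$\langle\Phi(g*\sigma)\rangle\ge\langle\Phi(\kappa P_h)\rangle . \tag{5.6}$$

We may take $\kappa>0$ and, by approximation, $\Phi$ smooth with $\inf\Phi''>0$. Put

$$\sigma_0=\kappa h\sum_j\delta_{jh},\qquad F_0=g*\sigma_0=\kappa P_h .$$

Adding a linear function to $\Phi$ does not affect (5.6), so we can arrange that $\langle F_0\Phi'(F_0)\rangle=0$. Since $F_0>0$, the unique zero $\theta$ of $\Phi'$ is then positive.

It suffices to show that $\sigma_0$ minimizes $J(\sigma)=\langle\Phi(g*\sigma)\rangle$ among positive measures with at most $n$ atoms per period, of arbitrary mass. By Jensen's inequality $J$ tends to infinity with the mass, so a minimizer exists. From now on $\sigma$ denotes it, with atoms $y_i$ and weights $\lambda_i>0$. Set

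$$F=g*\sigma,\qquad G=\check g*\Phi'(F),\qquad G_0=\check g*\Phi'(F_0).$$

The derivatives of $nhJ$ with respect to $\lambda_i$ and $y_i$ are $G(y_i)$ and $\lambda_iG'(y_i)$. Therefore

$$G(y_i)=G'(y_i)=0 . \tag{5.7}$$

Summing over a period, $nh\langle F\Phi'(F)\rangle=\sum_i\lambda_iG(y_i)=0$, and consequently

$$\theta\langle G\rangle=\theta\langle\Phi'(F)\rangle=-\langle(F-\theta)\Phi'(F)\rangle<0 . \tag{5.8}$$

The inequality is strict because $F-\theta=g*(\sigma-\theta\,dx)\not\equiv0$ by (4.1).

So $G$ is negative somewhere. If $\sigma$ had fewer than $n$ atoms, a small new atom at such a point would lower $J$. There are thus exactly $n$ atoms. As $\Phi'(F)$ has the sign of $F-\theta$, two applications of (4.1) give

$$Z(G)\le Z(F-\theta)\le V(\sigma-\theta\,dx)=2n . \tag{5.9}$$

The double zeros (5.7) exhaust this number. Hence $G<0$ away from the atoms of $\sigma$.

For $\sigma_0$ we have directly

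$$\kappa G_0(jh)=\langle F_0\Phi'(F_0)\rangle=0,\qquad \kappa G_0'(jh)=-\langle F_0'\Phi'(F_0)\rangle=0 .$$

Then (5.8) and (5.9) apply to it too, and $G_0<0$ away from $h\mathbb Z$.

Label the atoms of $\sigma$ increasingly, so that $y_{i+n}=y_i+nh$. Choose an index at which $y_i-ih$ is least. After relabelling and translating $\sigma$ we have

$$y_0=0,\qquad y_1\ge h,\qquad y_{-1}\ge-h . \tag{5.10}$$

Suppose that $\sigma\ne\sigma_0$ and put $D=G-G_0$. Since $\Phi'(F)-\Phi'(F_0)$ has the sign of $F-F_0$, (4.1) gives $D\not\equiv0$ and

$$Z(D)\le Z(F-F_0)\le V(\sigma-\sigma_0). \tag{5.11}$$

Let us count the two ends of (5.11) directly. We call an atom *common* if it belongs to both measures, and *private* otherwise. At a common atom $D$ has at least a double zero. At a private atom of $\sigma$ we have $D=-G_0>0$, and at a private atom of $\sigma_0$ we have $D=G<0$. So at private atoms $D$ has the sign of $\sigma-\sigma_0$.

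If all atoms are common, then $Z(D)\ge2n>n\ge V(\sigma-\sigma_0)$, contrary to (5.11). Otherwise the private atoms cut the circle into arcs. Take an arc containing $k$ common atoms, and let $\epsilon=1$ if its ends have opposite signs and $\epsilon=0$ if not.

On this arc $D$ has at least $2k+\epsilon$ zeros. The number of sign changes of $\sigma-\sigma_0$ along it is at most $k+1$ and has the parity of $\epsilon$. It therefore never exceeds $2k+\epsilon$, and it is strictly smaller if $k\ge2$ or if $k=\epsilon=1$.

The arc containing $0$ has $k\ge1$. If $k=1$, then by (5.10) its ends are the atom $y_{-1}$ of $\sigma$ and the atom $h$ of $\sigma_0$, so $\epsilon=1$. In either case this arc gives a strict inequality, and summing over the arcs contradicts (5.11). Hence $\sigma=\sigma_0$, and (5.6) is proved.

We return to the Hamiltonian. Suppose that the number of *distinct* levels below $E$ is at most $(1+o(1))h^{-1}\ln E$, the degeneracies being arbitrary. Restrict the measure (2.6) to $[0,L)$. Let $n$ be the least integer not smaller than $L/h$ and not smaller than the number of atoms of the restriction. Then $nh=L+o(L)$.

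Let $\sigma$ be the repetition of this restriction with period $nh$. It is translation bounded uniformly in $L$, and on $[0,L]$

$$g*\sigma-g*\mu=O(e^{-u}+e^{-(L-u)}).$$

A convex function is Lipschitz on bounded intervals. Hence, by (2.7), the averages of $g*\sigma$ and $\Phi(g*\sigma)$ differ by $o(1)$ from those of $c$ and $\Phi(c)$ over $[0,L]$. With $\kappa(L)$ defined as in (2.9), inequality (5.6) becomes

$$\frac1L\int_0^L\Phi(c(u))\,du\ \ge\ \big\langle\Phi(\kappa(L)P_h)\big\rangle-o(1). \tag{5.12}$$

In particular, let $E_n^{1/n}\to q$. Then $N(E)\sim h^{-1}\ln E$, and $\kappa(L)\to1$ by (2.9). For $\Phi(c)=\max(c-c_+,0)$ and for $\Phi(c)=\max(c_--c,0)$ the left side of (5.12) tends to zero. This forces

$$c_+\ge M_h,\qquad c_-\le m_h , \tag{5.13}$$

and statement (II) is proved. The choice $\Phi(c)=(c-1)^2$ gives the least mean square deviation from the classical law (3.1):

$$\liminf_{L\to\infty}\frac1L\int_0^L(c-1)^2du\ \ge\ 2\sum_{k\ge1}\frac{(1+\xi_k^2)\,\pi\xi_k}{\sinh\pi\xi_k},\qquad\xi_k=\frac{2\pi k}h . \tag{5.14}$$

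By (3.3) the q-oscillator attains all these bounds at once.

### 5.3 The case of equality

Let $E_n^{1/n}\to q$. If $E_{n+1}/E_n\to q$, then $c_+=R(h)c_-$ by (3.4).

Conversely, assume $c_+=R(h)c_-$. By (5.13) this means $c_+=M_h$ and $c_-=m_h$. By (5.5) and the strict monotonicity of $R$,

$$\limsup\,(x_{n+1}-x_n)\le h . \tag{5.15}$$

It remains to exclude small spacings, however rare. Suppose that $x_{n+1}-x_n\to\delta<h$ along a subsequence. By (5.15), along a further subsequence $x_{n+j}-x_n\to y_j$ for all $j\in\mathbb Z$, where

$$y_0=0,\qquad y_1=\delta,\qquad 0\le y_{j+1}-y_j\le h .$$

The function $\check g(x)=\exp(2x-e^x)$ increases strictly up to $x=\ln2$ and then decreases strictly. By (3.2) there is $r$ with

$$r\le\ln2<r+h,\qquad M_h=h\sum_j\check g(r+jh).$$

Put $r'=\max(r,\ln2-\delta)$, so that $r\le r'\le\ln2\le r'+\delta<r+h$. Then

$$\begin{aligned}r+jh\le r'+y_j&\le\ln2&&(j\le0),\\ \ln2\le r'+y_j&<r+jh&&(j\ge1).\end{aligned} \tag{5.16}$$

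Hence $\check g(r'+y_j)\ge\check g(r+jh)$ for all $j$, strictly for $j\ge1$.

Since $Q\sim u/h$, (2.5) reads $c=hQ_2+o(1)$. Evaluating at $u=x_n-r'$ along the subsequence and using Fatou's lemma,

$$c_+\ \ge\ h\sum_j\check g(r'+y_j)\ >\ M_h ,$$

a contradiction. So $x_{n+1}-x_n\to h$, which proves (III).

In physical terms, the amplitude is minimal exactly when the transition frequency obeys

$$E_{n+1}-E_n\sim(q-1)E_n . \tag{5.17}$$

This is the quantum form, at high energy, of the dependence of frequency on energy found in [3].

## 6. Multidimensional oscillators and time-correlation function

### 6.1 Multidimensional q-oscillators

In [3] the isotropic oscillator is also deformed through its total number operator, so that the unitary symmetry survives. Take $d$ modes, and let the distinct levels $E_n$ satisfy $E_{n+1}/E_n\to q$. Their degeneracies are $\binom{n+d-1}{d-1}$.

By (2.8), $Q\sim(u/h)^d/d!$, while $Q_2=O(u^{d-1})$. Thus $c_+<\infty$, and the weights of the atoms of (2.6) tend to $hd$. From (2.7), with $v$ as in (3.4),

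$$C\ln T=d\,P_h(v)+o(1). \tag{6.1}$$

These systems also give equality in (5.5) and (5.12). The mean of $C\ln T$ determines the number of modes, and $c_+/c_-$ determines $q$.

### 6.2 Time-correlation function

For the oscillator (2.1) the thermal correlation function considered in [3] is

$$\gamma(t)=\frac1Q\,{\rm Tr}\big(e^{-\beta H}A^\dagger(t)A(0)\big)=\frac1Q\sum_nE_ne^{-\beta E_n}e^{it(E_n-E_{n-1})}. \tag{6.2}$$

Suppose that $E_n^{1/n}\to q$ and $c_+=R(h)c_-$. By (III), $\beta E_{n(u)+j}=q^je^{-v}+o(1)$ for each $j$. Dominated convergence gives, uniformly for bounded $\tau$,

$$\frac{\gamma(\beta\tau)}{\gamma(0)}=\sum_{j\in\mathbb Z}p_j\exp\big[i(1-q^{-1})q^je^{-v}\tau\big]+o(1),\qquad p_j=\frac{h\,g_1(v-jh)}{\Pi_h(v)}, \tag{6.3}$$

where $\Pi_h(v)=h\sum_jg_1(v-jh)$. The condition on the specific heat therefore fixes the high temperature form of the correlation function as well.

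The frequencies in (6.2) are distinct for large $n$, and any finite set of terms has vanishing relative weight as $T\to\infty$. Since $g_1(v)^2=g(v-\ln2)/4$, we obtain

$$\lim_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}\Big|\frac{\gamma(t)}{\gamma(0)}\Big|^2dt=\sum_jp_j^2+o(1)=\frac h4\,\frac{P_h(v-\ln2)}{\Pi_h(v)^2}+o(1). \tag{6.4}$$

For the classical q-oscillator the frequency is continuously distributed and this average is zero. For small $h$ the quantum value is close to $h/4$, which is far larger than the effect (3.5).

## 7. Conclusions

We have shown what the specific heat determines about the nonlinearity in the regime $C=O(1/\ln T)$. When $c_->0$, the number $c_+/c_-$ bounds the asymptotic ratio of consecutive levels, and the bound cannot be improved. At a given exponential growth rate of the levels, the q-oscillator stays as close to the classical law as a quantum system can. Any other system with the same growth rate and amplitude has the same limiting level ratio.

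The bound (5.5) does not depend on a model for $f$ or on the normalization of $C$. It is, however, a high temperature statement, and by (3.5) it requires exponentially high precision when $h$ is small. For weak deformations (6.4) is the more sensitive quantity. We have not treated systems with unbounded $C\ln T$, nor the q-fields of [3].

Related extremal properties of equally spaced points are known. Cohn and Kumar [17] proved that on the line they minimize a large class of pair energies. Faulhuber and Steinerberger [18] obtained the analogue of (5.13) for periodic sums of Gaussians, the bound on the minimum being proved for sufficiently many points per period. These results concern periodic configurations of prescribed density, as do those on quadratures cited above, whereas (I) and (III) detect arbitrarily sparse irregularities of the spectrum. Sharp bounds on level spacings were obtained from the partition function by Mukhametzhanov and Pal [19] in two-dimensional conformal field theory, where modular invariance supplies the necessary information.
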